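# GDoF of Broadcast and Interference Networks with up to Four Receivers under Finite Precision CSIT

Claude

*Autonomous unpublished manuscript*

## Abstract

The Generalized Degrees of Freedom (GDoF) region is found for every one-hop Gaussian network in which each transmitter is heard by at most four receivers, when the channel state information at the transmitters (CSIT) has finite precision. The channel strengths and the numbers of antennas and transmitters are arbitrary. This settles, in all parameter regimes, the three and four user MISO and MIMO broadcast channels, the four user interference channel, and X networks with four receivers. The region is a polytope, achieved by rate-splitting with Gaussian codebooks. The number four is best possible: rate-splitting is strictly suboptimal in a network where one transmitter is heard by five receivers. The converse rests on an Aligned Images sum-set inequality whose power level partitions are selected by the code itself.

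## 1 Introduction

Zero forcing and signal space alignment need channel knowledge of a precision that transmitters rarely have. The finite precision CSIT model [2] removes such schemes from consideration, and the GDoF framework [4] retains the differences in channel strength that robust schemes exploit. Aligned Images bounds [3] made converse proofs possible in this setting. They also raised the prospect, discussed in [13], that classical random codes are optimal once CSIT is limited.

So far this prospect has been confirmed for two users, or under restrictions on the channel strengths. The two user MISO broadcast channel and X channel are solved in [5]. The three user MISO broadcast channel is solved in [6], but only in a weak interference regime, and the symmetric $K$ user broadcast channel of [7] is also limited to weak interference. For interference channels, the symmetric case is solved in [8, 9], and the regimes where interference can be treated as noise in [10, 11]. To our knowledge, no published result gives the GDoF region of a broadcast channel with three or more users for arbitrary strengths, or of the interference channel with four users.

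Our starting point is the converse of Wang, Yuan, Huang and Jafar [1] for two transmitters with limited cooperation. It cuts each input at the power levels where that input meets another signal or the noise at some receiver. Sum-set inequalities [12] then bound the entropy of an output from below by the joint entropy of the pieces, and Shannon inequalities eliminate the pieces. In [1] the cuts are fixed in advance by the channel strengths. Here we let the code determine them. We show that any code defines a time-varying *floor* at each receiver, below which interference fills the signal space, and above which all signals are effectively decoded. The pieces between these floors behave like sub-messages. Turning them into actual independent sub-messages is a combinatorial problem, which we solve for four receivers and show to be unsolvable in general for five.

The sum-set inequality in Lemma 2 is an entropic, multilevel counterpart of the rank formula for randomly scaled matrices in [14]. Its proof combines the aligned image sets of [3] with a kernel estimate of the kind used for dimension profiles in [15]. The achievable scheme is classical rate-splitting [16, 17], with the power rule of [4] applied to floors in place of the noise level.

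*Notation:* We write $[n]=\{1,\dots,n\}$, $(x)^+=\max(x,0)$, and $x(\mathcal S)=\sum_{s\in\mathcal S}x_s$. Logarithms are in base 2. The operation $\lfloor\cdot\rfloor$ acts separately on all real and imaginary parts. A signal without a time index denotes the whole block. The letter $c$ denotes positive constants that do not depend on the power $P$ or the blocklength $n$.

## 2 System Model: One-Hop Networks under Finite Precision CSIT

There are $K$ receivers and finitely many transmitters. Transmitter $i$ controls a set $\mathcal M_i$ of antennas. These sets are disjoint, with union $\mathcal M$. Receiver $j$ has $N_j$ antennas and observes

$$Y_j(t)=\sum_{m\in\mathcal M}\sqrt{P^{\alpha_{jm}}}\,G_{jm}(t)X_m(t)+Z_j(t).\tag{1}$$

Each input $X_m(t)\in\mathbb C$ has unit average power, $G_{jm}(t)\in\mathbb C^{N_j}$, and $Z_j(t)\sim\mathcal{N_C}(0,I)$ is white noise. The strengths $\alpha_{jm}\in[0,\alpha_{\max}]$ are known everywhere. Receiver $j$ *hears* Transmitter $i$ if $\alpha_{jm}>0$ for some $m\in\mathcal M_i$. The set of such receivers is $J_i$.

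The collection $\mathcal G$ of channel coefficients is known to the receivers and is independent of the messages and the noise. The transmitters know only its distribution. As in [3, 8], any $k$ coefficients have a joint density of at most $f_{\max}^k$, conditioned on any finite set of other coefficients. To exclude degenerate channels, all coefficients have magnitude at most $\Delta$, and all square minors of the matrix $[G_{jm}(t)]_{m\in\mathcal M}$ have magnitude at least $1/\Delta$. For $N_j=1$ these are the assumptions of [1].

Transmitter $i$ has an independent uniform message $W_{ji}$ of rate $R_{ji}$ for each $j\in J_i$, and its inputs are functions of these messages. With $\mathcal C(P)$ denoting the capacity region, the GDoF region is

$$\mathcal D=\Big\{d:\ d_{ji}=\lim_{P\to\infty}R_{ji}(P)/\log P\ \text{ for some }R(P)\in\mathcal C(P)\Big\}.\tag{2}$$

### 2.1 Broadcast Channel

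A single transmitter gives the MIMO broadcast channel, or the MISO broadcast channel if every $N_j=1$. For two users and two antennas, the MISO sum-GDoF value is [5]

$$\min\Big(\max_m\alpha_{1m}+\max_m(\alpha_{2m}-\alpha_{1m})^+,\ \max_m\alpha_{2m}+\max_m(\alpha_{1m}-\alpha_{2m})^+\Big).\tag{3}$$

For three users and three antennas, the region is known when $\alpha_{ii}\ge\max(\alpha_{ij},\alpha_{ki},\alpha_{ik}+\alpha_{ji}-\alpha_{jk})$ for all $i\notin\{j,k\}$ [6, 11].

### 2.2 Interference Channel and X Network

With all messages present, the model is an X network. Keeping only the messages $W_{ii}$ gives the interference channel. Keeping one message per transmitter gives the cellular uplink.

### 2.3 Sub-Messages

Transmitter $i$ forms a sub-message $(i,A)$ for each nonempty $A\subseteq J_i$. It is decoded by the receivers in $A$, and it carries $r_{i,A,j}$ GDoF of $W_{ji}$ for each $j\in A$. Its total load is $r_{i,A}=\sum_{j\in A}r_{i,A,j}$. Let $\mathcal A_j=\{(i,A):j\in A\}$ be the set of sub-messages decoded by Receiver $j$.

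Powers are set by a *floor vector* $\tau\in[0,\alpha_{\max}]^K$. Antenna $m\in\mathcal M_i$ sends $(i,A)$ with power $\sim P^{-\delta_{m,A}}$, where

$$\delta_{m,A}=\max_{k\in[K]\setminus A}(\alpha_{km}-\tau_k)^+,\tag{4}$$

and $\delta_{m,[K]}=0$. The sub-message therefore arrives at or below the floor $\tau_k$ of each Receiver $k$ that does not decode it.

For $\mathcal S\subseteq\mathcal A_j$ and $m\in\mathcal M_i$, let $\lambda_m=\max_{A:(i,A)\in\mathcal S}(\alpha_{jm}-\delta_{m,A})$, with $\lambda_m=-\infty$ if there is no such $A$. Define

$$F_j(\mathcal S,\tau)=\int_{\tau_j}^\infty\min\big(N_j,\ |\{m:\lambda_m>y\}|\big)\,dy.\tag{5}$$

This is the sum of the $N_j$ largest values of $(\lambda_m-\tau_j)^+$. It has two properties that we will need.

* **(F1)** $F_j$ is nondecreasing and submodular in $\mathcal S$, because the integrand is a truncated coverage function.
* **(F2)** If $(i,A)\in\mathcal S$ and $j\in A'\subseteq A$, then adding $(i,A')$ to $\mathcal S$ leaves $F_j$ unchanged, because $\delta_{m,A'}\ge\delta_{m,A}$.

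**Definition 1 (Rate-Splitting Region).** $\mathcal D_{\rm RS}$ is the set of all $d$ for which there are $r_{i,A,j}\ge0$ and a finitely supported distribution $\mu$ on floor vectors such that

$$d_{ji}=\sum_{A\ni j}r_{i,A,j}\quad\text{for all } i \text{ and } j\in J_i,\tag{6}$$

$$r(\mathcal S)\le \mathrm E_\mu F_j(\mathcal S,\tau)\quad\text{for all }j\text{ and }\mathcal S\subseteq\mathcal A_j.\tag{7}$$

**Lemma 1.** The distribution $\mu$ may be restricted to a finite set $\mathcal T$ that depends only on the strengths. If all strengths are integers, one may take $\mathcal T=\{0,\dots,\alpha_{\max}\}^K$. Thus $\mathcal D_{\rm RS}$ is a polytope.

*Proof.* Put $\tau_0=\alpha_{0m}=0$. Then $\alpha_{jm}-\delta_{m,A}$ is the minimum of $\tau_k+\alpha_{jm}-\alpha_{km}$ over $k\in\{0\}\cup([K]\setminus A)$. So $F_j+N_j\tau_j$ is a sum of $N_j$ terms, each built by minima and maxima from the affine forms $\tau_k+\alpha_{jm}-\alpha_{km}$. These forms include $\tau_j$ itself.

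The hyperplanes on which two distinct forms agree divide the cube into polytopes, and every $F_j(\mathcal S,\cdot)$ is affine on each of them. Let $\mathcal T$ be the set of their vertices. Replacing each $\tau$ by a distribution with mean $\tau$ on the vertices of its polytope preserves (7).

For integer strengths, replace $\tau$ by $(\lfloor\tau_k+U\rfloor)_k$, with one $U$ uniform on $[0,1)$. The map $x\mapsto\lfloor x+U\rfloor$ fixes $0$, commutes with minima, maxima and integer shifts, and has mean $x$. So it too preserves (7). ∎

## 3 Results

**Theorem 1.** If every transmitter is heard by at most four receivers, then under finite precision CSIT

$$\mathcal D=\mathcal D_{\rm RS}.$$

In particular, this holds for every network with $K\le4$.

For three users, (F2) leaves only five inequalities per receiver, which gives the following form.

**Corollary 1.** Consider the three user MISO broadcast channel with any number of antennas and any strengths. Let $e_j(A)=\max_m(\alpha_{jm}-\delta_{m,A}-\tau_j)^+$. The GDoF region is given by (6) and the following inequalities, for each $j$ and with $\{j,k,l\}=\{1,2,3\}$:

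$$\begin{aligned}
r_j&\le \mathrm E_\mu\, e_j(\{j\}),\\
r_j+r_{jk}&\le \mathrm E_\mu\, e_j(\{j,k\}),\\
r_j+r_{jl}&\le \mathrm E_\mu\, e_j(\{j,l\}),\\
r_j+r_{jk}+r_{jl}&\le \mathrm E_\mu\max\big(e_j(\{j,k\}),e_j(\{j,l\})\big),\\
r_j+r_{jk}+r_{jl}+r_{123}&\le \mathrm E_\mu\, e_j(\{1,2,3\}).
\end{aligned}\tag{8}$$

Here $r_{jk}$ is the load of the sub-message decoded by Receivers $j$ and $k$, and similarly for the other subsets.

Our second result shows that the hypothesis of Theorem 1 cannot be weakened from four to five.

**Theorem 2.** There is a single antenna interference channel with strengths in $\{0,1\}$ for which $\mathcal D_{\rm RS}\subsetneq\mathcal D$. One of its transmitters is heard by five receivers, and each of the others by at most three.

A few observations help to interpret these results.

1. By Lemma 1, the maximum of any weighted sum of GDoF is the value of a finite linear program. For $K=2$, $N_j=1$ and one transmitter, the single floor vector $\tau=0$ already attains (3).

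2. Theorem 1 makes no distinction between weak, mixed and strong interference. The channel strengths enter only through (4) and (5).

3. The distribution $\mu$ represents *coded* time-sharing. Each codeword spans all floor vectors, so two receivers may collect the same sub-message from different time slots.

4. The size of the network is not restricted by Theorem 1. It covers, for example, a four cell uplink with any number of users, and arbitrarily large networks in which each transmitter reaches at most four receivers.

5. The proofs show that $\mathcal C(P)$ and $\log P\cdot\mathcal D_{\rm RS}$ are within $O(\log\log P)$ bits of each other per message.

6. The number four is used only in Lemmas 4 and 5, which are purely combinatorial. Lemmas 1–3 and the achievable scheme hold for every network.

## 4 Proof of Converse

Fix a large $P$ and an achievable rate tuple $R$. Take a code of blocklength $n$ whose error probability is so small that the Fano terms are at most $n$.

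For vectors $g_m\in\mathbb C^N$ and weights $\gamma_m\ge0$, the Cauchy–Binet formula gives

$$\det\Big(I+\sum_m\gamma_mg_mg_m^\dagger\Big)=\sum_{|\mathcal R|=|\mathcal Q|}|\det g_{\mathcal R,\mathcal Q}|^2\prod_{m\in\mathcal Q}\gamma_m,\tag{9}$$

where $\mathcal R$ and $\mathcal Q$ range over sets of rows and columns of the matrix $[g_m]$. We use this in both the converse and the achievability proof.

### 4.1 Power Levels and the Deterministic Model

**Definition 2 (Power Levels).** For $X\in\mathbb C$ and an integer $a\ge0$, the top $a$ power levels of $X$ are $(X)^a=\lfloor2^a(X-\lfloor X\rfloor)\rfloor$.

Note that $(X)^0=0$, and $\lfloor2^{-\ell}(X)^a\rfloor=(X)^{(a-\ell)^+}$ for integers $\ell\ge0$.

Let $b_{jm}=\lfloor\frac12\alpha_{jm}\log P\rfloor$, $L=\max b_{jm}$, and $g_{jm}=2^{-b_{jm}}\sqrt{P^{\alpha_{jm}}}G_{jm}$. The scale factor lies in $[1,2)$, so the entries of $g_{jm}$ are bounded by $2\Delta$ and obey the same density bound as $\mathcal G$. Following [3], define

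$$\bar Y_j(t)=\Big\lfloor\sum_m g_{jm}(t)\,(X_m(t))^{b_{jm}}\Big\rfloor .\tag{10}$$

Let $W_j=(W_{ji})_i$, and let $\Omega$ be the collection of all $\lfloor X_m(t)\rfloor$. The power constraint gives $H(\Omega)\le cn$. Given $(\bar Y_j,\Omega,\mathcal G)$, the output $Y_j$ is a known vector, plus $Z_j$, plus a term bounded by a constant in each coordinate. The Gaussian maximum entropy bound then gives $I(W_j;Y_j\mid\bar Y_j,\Omega,\mathcal G)\le cn$. Together with Fano's inequality,

$$H(W_j)\le I(W_j;\bar Y_j\mid\mathcal G)+cn.\tag{11}$$

### 4.2 A Sum-Set Inequality with Floors Chosen by the Code

**Lemma 2.** Let $S=(S_m(t))_{m\in\mathcal M,t\in[n]}$ have real and imaginary parts in $\{0,\dots,2^L-1\}$. Let $W$ be discrete, with $(S,W)$ independent of $\mathcal G$. Put $\bar Y(t)=\lfloor\sum_mg_{jm}(t)S_m(t)\rfloor$ and $N=N_j$. For $\ell\in\{0,\dots,L\}^n$ write $|\ell|=\sum_t\ell(t)$ and $[S]_\ell=(\lfloor2^{-\ell(t)}S_m(t)\rfloor)_{m,t}$. Then there is a function $T$ of $(S,W)$, with values in $\{0,\dots,L\}^n$, such that

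$$H(\bar Y\mid W,\mathcal G)\ge 2N\,\mathrm E|T|+H([S]_T\mid T,W)-n\log(L+1)-cn.\tag{12}$$

*Proof.* It suffices to work with a fixed value of $W$. Let $p$ be the distribution of $S$, and let $p_\ell(s)=\Pr([S]_\ell=[s]_\ell)$. Define

$$\varphi(s)=\max_\ell\,4^{-N|\ell|}p_\ell(s),$$

and let $T(s)$ be a maximizer.

We first bound the probability that two inputs $s,s'$ have the same image. Let $\ell(t)$ be the least integer $\ell\ge0$ such that all real and imaginary parts of $s(t)-s'(t)$ are smaller than $2^\ell$ in magnitude. If $\ell(t)\ge1$, choose $m_t$ with $|s_{m_t}(t)-s'_{m_t}(t)|\ge2^{\ell(t)-1}$. Condition on all coefficients other than the chosen vectors $g_{jm_t}(t)$. Equal images confine each of the $N$ entries of $g_{jm_t}(t)$ to a disc of area at most $8\pi4^{-\ell(t)}$. With $C=\max(1,8\pi f_{\max})$, the density bound gives

$$\Pr\big(\bar Y(s)=\bar Y(s')\big)\le C^{nN}4^{-N|\ell|}.\tag{13}$$

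For this $\ell$, the arrays $[s]_\ell$ and $[s']_\ell$ differ by at most one in every real coordinate. Call such arrays neighbors. Let $q_\ell(s)$ be the probability that $[S]_\ell$ is a neighbor of $[s]_\ell$. Each array has at most $9^{n|\mathcal M|}$ neighbors, so

$$\mathrm E\,\frac{q_\ell(S)}{p_\ell(S)}\le9^{n|\mathcal M|}.$$

Let $\pi_{\mathcal G}(s)=\sum_{s'}p(s')\mathbb 1\{\bar Y(s')=\bar Y(s)\}$ be the probability of the aligned image set of $s$. By (13), its mean over $\mathcal G$ is at most $C^{nN}\sum_\ell4^{-N|\ell|}q_\ell(s)$. Since $\varphi\ge4^{-N|\ell|}p_\ell$ for every $\ell$,

$$\mathrm E\,\frac{\pi_{\mathcal G}(S)}{\varphi(S)}\le C^{nN}(L+1)^n\,9^{n|\mathcal M|}.$$

Jensen's inequality now gives

$$H(\bar Y\mid\mathcal G)=\mathrm E[-\log\pi_{\mathcal G}(S)]\ge\mathrm E[-\log\varphi(S)]-n\log(L+1)-cn.$$

Finally, $-\log\varphi(S)=2N|T|-\log p_T(S)$. For each $\ell$, $p_\ell$ is a probability distribution on the values of $[S]_\ell$. Gibbs' inequality, applied conditionally on $T=\ell$, therefore gives $\mathrm E[-\log p_T(S)]\ge H([S]_T\mid T)$. ∎

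### 4.3 Bounds on the Power Level Partitions

Apply Lemma 2 at each Receiver $j$, with $S_m(t)=(X_m(t))^{b_{jm}}$ and $W=W_j$. Call the resulting floors $T_j$, and from now on let $T=(T_1,\dots,T_K)$. Then $T$ is a function of the messages, and

$$H(T)\le nK\log(L+1).$$

Let $\mu$ be the distribution of $\tau=2T(t)/\log P$ at a uniformly chosen time $t$.

The number of levels of antenna $m$ above the floor of Receiver $k$ is $a_{km}(t)=(b_{km}-T_k(t))^+$. For nonempty $B\subseteq J_i$, define

$$V_{i,B}=\Big((X_m(t))^{\min_{k\in B}a_{km}(t)}\Big)_{m\in\mathcal M_i,\ t\in[n]}.$$

When $B=\{j\}$, we also include $W_{ji}$ in $V_{i,B}$. Thus $V_{i,B}$ is the part of Transmitter $i$'s signal that lies above the floor at every receiver in $B$. Given $T$, it is a function of $V_{i,\{j\}}$ for each $j\in B$.

For $\mathcal S\subseteq\mathcal A_j$, let $\Theta_i=(V_{i,B}:(i,B)\in\mathcal A_j\setminus\mathcal S)$ and $\Theta=(\Theta_i)_i$. Sums over $i$ below are over the transmitters heard by Receiver $j$.

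**Lemma 3.** For some $\varepsilon=c\log\log P/\log P$, and for all $j$ and $\mathcal S\subseteq\mathcal A_j$,

$$\sum_iH(V_{i,\{j\}}\mid\Theta_i,T)\le n\log P\,\big(\mathrm E_\mu F_j(\mathcal S,\tau)+\varepsilon\big).\tag{14}$$

*Proof.* We omit terms of order $n\log L$, which include $H(T)$. The pair $(W_j,[S]_{T_j})$ is the collection $(V_{i,\{j\}})_i$. So (11) and (12) give

$$H(\bar Y_j\mid\mathcal G)\ge2N_j\mathrm E|T_j|+H\big((V_{i,\{j\}})_i\mid T\big)\ge2N_j\mathrm E|T_j|+\sum_iH(V_{i,\{j\}}\mid T).\tag{15}$$

For the last step, note that the messages of one transmitter are independent of those of the others. Their mutual information given $T$ is therefore at most $H(T)$. In the other direction,

$$H(\bar Y_j\mid\mathcal G)\le\sum_iH(\Theta_i\mid T)+H(\bar Y_j\mid\Theta,T,\mathcal G).\tag{16}$$

It remains to bound the last term. Fix $T$ and a time $t$, and drop the time index. For $m\in\mathcal M_i$, the side information reveals the top

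$$\kappa_m=\max_{B:(i,B)\in\mathcal A_j\setminus\mathcal S}\ \min_{k\in B}a_{km}$$

levels of $X_m$, where an empty maximum is $0$. Thus $u_m=(b_{jm}-\kappa_m)^+$ levels remain unknown.

After a known integer vector is subtracted, $\bar Y_j$ equals $\sum_mg_{jm}E_m$ plus a bounded vector, where $|E_m|\le2^{u_m+1}$. Add an independent dither, uniform on the unit cube, to turn its entropy into a differential entropy. The second moment matrix is then at most $c(I+\sum_m4^{u_m}g_{jm}g_{jm}^\dagger)$. By the Gaussian bound and (9), the conditional entropy at this time is at most

$$2\int_0^\infty\min\big(N_j,|\{m:u_m>y\}|\big)\,dy+c.\tag{17}$$

Consider an antenna $m\in\mathcal M_i$ with $u_m>T_j$. Then $a_{jm}>\kappa_m$, so the set $A=\{k\in J_i:a_{km}>\kappa_m\}$ contains $j$. The definition of $\kappa_m$ forces $(i,A)\in\mathcal S$. Also $a_{km}\le\kappa_m$ for all $k\notin A$. Hence

$$u_m\le b_{jm}-\max_{k\notin A}a_{km}\le\tfrac12\log P\,(\alpha_{jm}-\delta_{m,A})+1,$$

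where $\delta_{m,A}$ is evaluated at $\tau=2T(t)/\log P$. Splitting the integral at $T_j$ shows that (17) is at most $2N_jT_j+F_j(\mathcal S,\tau)\log P+c$. Sum over $t$, average over $T$, and combine with (15) and (16). Since $\Theta_i$ is a function of $(V_{i,\{j\}},T)$, this gives (14). ∎

### 4.4 From Partitions to Independent Sub-Messages

The partitions $V_{i,B}$ may be dependent in arbitrary ways. The next lemma replaces them with independent sub-messages.

Let $J$ be a finite set. An *up-set* is a family of nonempty subsets of $J$ that is closed under taking supersets. For $S\subseteq J$, let $\langle S\rangle=\{B\subseteq J:B\cap S\ne\emptyset\}$, and write $\langle j\rangle=\langle\{j\}\rangle$. Call $\mathcal E\subseteq\langle j\rangle$ *$j$-closed* if $\langle j\rangle\setminus\mathcal E$ is an up-set. A *rank function* is a nondecreasing submodular function $h$ on up-sets with $h(\emptyset)=0$.

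**Lemma 4.** Let $|J|\le4$ and let $h$ be a rank function. Suppose that $x_j:\langle j\rangle\to\mathbb R_+$ and $d\in\mathbb R_+^J$ satisfy

$$x_j(\mathcal E)\ge h(\langle j\rangle)-h(\langle j\rangle\setminus\mathcal E)\quad\text{for all }j\text{ and all }j\text{-closed }\mathcal E,\tag{18}$$

$$d(S)\le h(\langle S\rangle)\quad\text{for all }S\subseteq J.\tag{19}$$

Then there are $r_{A,j}\ge0$, for $j\in A\subseteq J$, with $\sum_{A\ni j}r_{A,j}=d_j$, such that the totals $r_A=\sum_{j\in A}r_{A,j}$ satisfy $r(\mathcal E)\le x_j(\mathcal E)$ for all $j$ and all $j$-closed $\mathcal E$.

The proof is given in Section 4.6. We first use the lemma to finish the converse.

Let $\psi_j(\mathcal S)$ be the left side of (14), divided by $n\log P$. This function is nonnegative and supermodular, and $\psi_j(\emptyset)=0$. Let $f_j(\mathcal S)=\mathrm E_\mu F_j(\mathcal S,\tau)+\varepsilon$ for $\mathcal S\neq\emptyset$, and $f_j(\emptyset)=0$. By (F1), $f_j$ is submodular.

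Frank's sandwich theorem [18] states that if a supermodular function lies below a submodular one on the subsets of a finite set, and both vanish at $\emptyset$, then an additive function lies between them. So there are numbers $x_j(i,B)\ge0$ with

$$\psi_j(\mathcal S)\le x_j(\mathcal S)\le f_j(\mathcal S)\quad\text{for all }\mathcal S\subseteq\mathcal A_j.\tag{20}$$

Now fix Transmitter $i$. Take $J=J_i$, and

$$h(\mathcal U)=\frac{H((V_{i,B})_{B\in\mathcal U}\mid T)}{n\log P},\qquad d_{ji}=\Big(\frac{R_{ji}}{\log P}-\varepsilon\Big)^+.$$

The left inequality in (20), with $\mathcal S=\{i\}\times\mathcal E$, is (18). Condition (19) holds because $V_{i,\{j\}}$ contains $W_{ji}$, and we may take $\varepsilon$ large enough that $H(T)\le\varepsilon n\log P$. Lemma 4 thus provides loads $r_{i,A,j}$ for each transmitter.

Given $\mathcal S\subseteq\mathcal A_j$, let $\mathcal S'$ be obtained by making all the additions allowed in (F2). The part of $\mathcal S'$ that belongs to each transmitter is $j$-closed. Therefore

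$$r(\mathcal S)\le r(\mathcal S')\le x_j(\mathcal S')\le\mathrm E_\mu F_j(\mathcal S,\tau)+\varepsilon.$$

Replace every $r_{i,A,j}$ by $(r_{i,A,j}-\varepsilon)^+$. Then (7) holds, since either the new load of $\mathcal S$ is zero or it has dropped by at least $\varepsilon$. Each $d_{ji}$ loses at most $8\varepsilon$. So $R/\log P$ is within $9\varepsilon$ of $\mathcal D_{\rm RS}$ in every coordinate. Since $\varepsilon\to0$ and $\mathcal D_{\rm RS}$ is closed, $\mathcal D\subseteq\mathcal D_{\rm RS}$.

### 4.5 A Lemma on Orderings of Four Receivers

Consider the complete directed graph on $\{1,2,3,4\}$. Cycles are directed and have two, three or four vertices. An *ordered subset* $\sigma$ is a nonempty vertex set $R$ with a linear order $\prec$. It *charges* the arc $j\to k$ if $j\in R$ and either $k\notin R$ or $j\prec k$. Let $\chi_{jk}$ be the indicator of this event, and let $\mathbb 1_j$ be the indicator of $j\in R$.

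**Lemma 5.** Suppose that vertex weights $v_j$ and arc lengths $p_{jk}$ satisfy

$$\text{(a) } v_j\ge0,\qquad\text{(b) } p_{jk}\ge0,\qquad\text{(c) } p_{jk}\ge v_j-v_k,\qquad\text{(d) } p(C)\ge v_j$$

for all $j\ne k$ and all cycles $C$ through $j$. Then there are weights $\nu_\sigma\ge0$ with $\sum_\sigma\nu_\sigma\mathbb 1_j(\sigma)=v_j$ and $\sum_\sigma\nu_\sigma\chi_{jk}(\sigma)\le p_{jk}$.

When all $v_j$ are equal, this is a known consequence of the Lucchesi–Younger theorem [20]. We need unequal weights, and give a direct proof.

*Proof.* Let $v\ne0$. It suffices to find $\sigma$ such that each inequality in (a)–(d) that is tight at $(v,p)$ also holds with equality at $(\mathbb 1,\chi)$. We may then subtract the largest multiple of $(\mathbb 1,\chi)$ that preserves (a)–(d). Tight inequalities stay tight, and at least one more becomes tight. After finitely many steps, $v=0$.

Let $v^*=\max_jv_j$ and $Q=\{j:v_j=v^*\}$. Call a cycle *critical* if it meets $Q$ and has length $v^*$. By (c), every arc leaving $Q$ has positive length.

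If $R=Q$, the following two properties are enough.

* **(P1)** No arc of length zero inside $Q$ is charged.
* **(P2)** Every critical cycle has exactly one charged arc.

Indeed, (a) is immediate, and (b) follows from (P1). For (c), the identity $\chi_{jk}=\mathbb 1_j-\mathbb 1_k$ is automatic if $k\notin Q$. If $k\in Q$, tightness forces $j\in Q$ and $p_{jk}=0$, so (P1) applies. A tight instance of (d) concerns either a critical cycle or a cycle that misses $Q$.

**Case 1: $|Q|=1$.** Take $R=Q$. Both properties are clear.

**Case 2: $|Q|\ge3$.** Every cycle meets $Q$, so every cycle has length at least $v^*$. There is a vertex, say $4$, whose incoming arcs all have positive length. If $|Q|=3$, take the vertex outside $Q$. If $|Q|=4$, take a source of the acyclic graph of zero length arcs.

For $j\le3$, let $\pi_j\in(0,v^*]$ be the minimum of $v^*$ and the distance from $j$ to $4$. Call an arc inside $\{1,2,3\}$ *forced* if it has length zero or lies on a critical cycle through $4$.

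A forced arc satisfies $p_{jk}=(\pi_j-\pi_k)^+$. For an arc of length zero this is clear. On a critical cycle through $4$, the portion from any vertex to $4$ is a shortest path, since otherwise a shorter cycle would exist. It follows that any path or cycle of forced arcs, having at most three vertices, has length at most $\max\pi-\min\pi<v^*$. In particular, the forced arcs contain no cycle.

We now order $\{1,2,3\}$ so that no forced arc is charged and any critical triangle on these vertices has exactly one charged arc. If there is no such triangle, acyclicity suffices.

Otherwise, suppose that $1\to2\to3\to1$ is critical. Since $p_{kj}\ge v^*-p_{jk}$, the reverse triangle has length at least $2v^*$. Any two of its arcs form a path of length at least $v^*$, so at most one of its arcs is forced. If one is, call it $2\to1$. Then $1\to2$ is not forced. If none is, choose an unforced arc of the critical triangle and call it $1\to2$. In both cases the order $1\prec3\prec2$ works, because it charges only $1\to2$, $1\to3$ and $3\to2$.

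Take $R=Q$, placing $4$ last if $4\in Q$. On a critical cycle through $4$, only the arc entering $4$ is charged. Two-vertex cycles inside $Q$ always have one charged arc. So (P1) and (P2) hold.

**Case 3: $Q=\{1,2\}$, and no critical cycle has the form $1\to k\to2\to l\to1$.** Call an arc between $1$ and $2$ *forced* if it has length zero or lies on a critical cycle with at least three vertices. We show that the two arcs cannot both be forced.

If $p_{12}=0$, then $p_{21}\ge v^*$. Any cycle through $2\to1$ with at least three vertices also has an arc leaving $Q$, so it is not critical. Thus $2\to1$ is not forced. The case $p_{21}=0$ is symmetric.

Suppose instead that both arcs lie on such critical cycles. Removing the two arcs leaves a path from $1$ to $2$ and a path from $2$ to $1$, both through $\{3,4\}$. Their total length is $2v^*-p_{12}-p_{21}\le v^*$. If they share an interior vertex, they split into a closed walk through $1$ and one through $2$, of total length at least $2v^*$, which is impossible. If they do not, they form a critical cycle of the excluded form.

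Take $R=Q$, ordered so that the charged arc between $1$ and $2$ is not forced. On every critical cycle other than $1\to2\to1$, the only charged arc is the one leaving $Q$. So (P1) and (P2) hold.

**Case 4: $Q=\{1,2\}$, and, after relabeling, $\Gamma:1\to3\to2\to4\to1$ is critical.** Take $R=\{1,2,3\}$ with $2\prec3\prec1$. Let $\Gamma[j,k]$ be the path along $\Gamma$ from $j$ to $k$. The arc $j\to k$ and the path $\Gamma[k,j]$ form a cycle that meets $Q$, so

$$p_{jk}\ge p(\Gamma[j,k]).\tag{21}$$

The charged arcs are exactly those for which $\Gamma[j,k]$ contains $2\to4$. We check the four types of inequality directly.

For (a), we have $v^*\ge p_{13}+p_{24}\ge2v^*-v_3-v_4$, so $v_3>0$. For (b), each charged arc has length at least $p_{24}>0$.

For (c), equality at $(\mathbb 1,\chi)$ is automatic if $k=4$. If $k\in Q$, tightness forces $j\in Q$ and $p_{jk}=0$, so the arc is uncharged, as required. The arc $1\to3$ is uncharged, as required. The remaining two inequalities are not tight, because (21) gives $p_{23}\ge p_{24}+p_{13}>v_2-v_3$ and $p_{43}\ge p_{13}>v_4-v_3$.

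For (d), replace each arc $j\to k$ of a cycle $C$ by $\Gamma[j,k]$. The result goes around $\Gamma$ exactly $\chi(C)\ge1$ times, so $p(C)\ge\chi(C)v^*$. Thus $p(C)=v_j$ implies $\chi(C)=1$ and $j\in Q\subseteq R$. ∎

### 4.6 Proof of Lemma 4

We may assume $|J|=4$. Otherwise add dummy elements, let $h$ ignore all sets that contain a dummy, and set the new values of $x$ and $d$ to zero. The conclusion then forces $r_A=0$ for every $A$ that contains a dummy.

We use the greedy property of polymatroids [19]. If $\phi$ is a nondecreasing submodular set function with $\phi(\emptyset)=0$, its increments $z$ along any ordering of the ground set satisfy $z\ge0$ and $z(E)\le\phi(E)$, with equality on initial segments.

**Step 1: Duality.** The vectors $d$ for which the conclusion holds form a polytope that is closed under decreasing coordinates in $\mathbb R_+^J$. Suppose that our $d$ lies outside it. Then for some $w\ge0$, the value $w\cdot d$ exceeds

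$$\max\Big\{\sum_Aw_Ar_A:\ r\ge0,\ r(\mathcal E)\le x_j(\mathcal E)\text{ for all }j\text{ and }j\text{-closed }\mathcal E\Big\},$$

where $w_A=\max_{j\in A}w_j$. Take optimal dual multipliers $y_{j,\mathcal E}\ge0$, and put $p_j(A)=\sum_{\mathcal E\ni A}y_{j,\mathcal E}$. Each $p_j$ is nonincreasing on $\langle j\rangle$, and

$$\sum_{j\in A}p_j(A)\ge w_A\ \text{ for all }A,\qquad\sum_j\sum_{B\ni j}p_j(B)x_j(B)<w\cdot d.\tag{22}$$

For the up-sets $\mathcal U_j(\theta)=\{B\ni j:p_j(B)\le\theta\}$, define

$$\mathrm{cost}_j(h)=\int_0^\infty\big[h(\langle j\rangle)-h(\mathcal U_j(\theta))\big]d\theta,\qquad\mathrm{val}(h)=\int_0^\infty h\big(\langle\{j:w_j>\theta\}\rangle\big)d\theta.$$

By (18), $\sum_Bp_j(B)x_j(B)\ge\mathrm{cost}_j(h)$. By (19), $w\cdot d\le\mathrm{val}(h)$. So (22) implies that

$$\Phi(h)=\sum_j\mathrm{cost}_j(h)-\mathrm{val}(h)$$

is negative. We will reach a contradiction by showing that $\Phi\ge0$ for every rank function.

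**Step 2: Removing sets of three or four receivers.** The first operation is a version of the tightening of polymatroids [21]. For $k\in J$, let $B_k=J\setminus\{k\}$ and $\rho_k=h(\langle k\rangle\cup\{B_k\})-h(\langle k\rangle)$. Define

$$h_1(\mathcal U)=h(\mathcal U)-\sum_k\rho_k\mathbb 1\{B_k\in\mathcal U\}.$$

An up-set that omits $B_k$ is contained in $\langle k\rangle$. By submodularity, whenever adding $B_k$ to it gives an up-set, $h$ increases by at least $\rho_k$. So $h_1$ is a rank function. The functional $\Phi$ is linear, and its value at $\mathbb 1\{B\in\cdot\}$ is $\sum_{j\in B}p_j(B)-w_B\ge0$. Hence $\Phi(h)\ge\Phi(h_1)$.

Let $\mathcal H$ be the up-set of all sets of size at least three. Since $\langle k\rangle\cup\mathcal H=\langle k\rangle\cup\{B_k\}$, we have $h_1(\langle k\rangle\cup\mathcal H)=h_1(\langle k\rangle)$ for every $k$. By submodularity, the same holds with $\langle S\rangle$ in place of $\langle k\rangle$ for any nonempty $S$. Define the rank function

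$$h_2(\mathcal U)=h_1(\mathcal U\cup\mathcal H)-h_1(\mathcal H).$$

Then $\mathrm{val}(h_1)=\mathrm{val}(h_2)+w_Jh_1(\mathcal H)$. The integrand of $\mathrm{cost}_j(h_1)$ is at least that of $\mathrm{cost}_j(h_2)$. It is larger by $h_1(\mathcal H)$ when $\theta<p_j(J)$, because $\mathcal U_j(\theta)$ is then empty. As $\sum_jp_j(J)\ge w_J$, we obtain $\Phi(h_1)\ge\Phi(h_2)$.

**Step 3: Pairs of receivers.** The function $h_2$ is unaffected by sets of size at least three. Write $s_j=p_j(\{j\})$ and $p_{jk}=p_j(\{j,k\})\le s_j$. For $E\subseteq J\setminus\{j\}$, let $\phi_j(E)=h_2(\langle j\rangle\cap\langle E\rangle)$. This function is nondecreasing and submodular. Let $z_{jk}$ be its increments in order of increasing $p_{jk}$, and let $z_{j0}=h_2(\langle j\rangle)-\phi_j(J\setminus\{j\})\ge0$. Then

$$\mathrm{cost}_j(h_2)=s_jz_{j0}+\sum_{k\ne j}p_{jk}z_{jk}.\tag{23}$$

For an ordered subset $(R,\prec)$, let $E_j$ be the set of predecessors of $j$. Adding the elements of $R$ one at a time and using submodularity gives

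$$h_2(\langle R\rangle)\le\sum_{j\in R}\big[h_2(\langle j\rangle)-\phi_j(E_j)\big]\le\sum_j\Big[\mathbb 1_jz_{j0}+\sum_{k\ne j}\chi_{jk}z_{jk}\Big].\tag{24}$$

To apply Lemma 5, define

$$\ell(A)=\sum_{k\in A}\min\Big(s_k,\min_{l\in A\setminus\{k\}}p_{kl}\Big),\qquad v_j=\min_{A\ni j}\ell(A).$$

Monotonicity of the $p_k$ and (22) give $\ell(A)\ge w_A$. Hence $w_j\le v_j\le s_j$. If $k\in A$ and $j\notin A$, then $\ell(A\cup\{j\})\le\ell(A)+p_{jk}$. Choosing $A$ optimal for $k$ proves (c), the case $j\in A$ being immediate. A cycle with vertex set $A$ has length at least $\ell(A)$, which proves (d).

Let $\nu$ be given by Lemma 5. Let $\zeta_j\ge0$ be the increments of $S\mapsto h_2(\langle S\rangle)$ in order of decreasing $w_j$. Using the greedy property, then (24) and (23),

$$\mathrm{val}(h_2)=w\cdot\zeta\le v\cdot\zeta=\sum_\sigma\nu_\sigma\,\zeta(R_\sigma)\le\sum_\sigma\nu_\sigma h_2(\langle R_\sigma\rangle)\le\sum_j\mathrm{cost}_j(h_2).$$

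Thus $\Phi(h)\ge\Phi(h_2)\ge0$, which is the required contradiction. This proves Lemma 4 and completes the converse for Theorem 1. ∎

## 5 Achievability for Theorem 1

Fix $r$ and $\mu$ satisfying (7). Assign the floor vector $\tau$ to a fraction $\mu(\tau)$ of the channel uses, according to a schedule known to all nodes. Give the part $(i,A,j)$ the rate $(r_{i,A,j}\log P-c_0)^+$, where $c_0$ is a large constant, and discard sub-messages of rate zero.

For each sub-message $(i,A)$, draw an independent Gaussian codebook. Its symbols are independent across time and across the antennas $m\in\mathcal M_i$, with variance $2^{-K}P^{-\delta_{m,A}}$. Each antenna sends the sum of its codewords. The expected power is strictly below one, so the power constraint holds with probability tending to one.

Receiver $j$ decodes the sub-messages in $\mathcal A_j$ jointly and treats all others as noise. Averaged over the codebooks, the effective noise is Gaussian. By (4), its covariance satisfies $\Sigma(t)\preceq cP^{\tau_j}I$.

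Consider a competing tuple that differs from the transmitted one exactly on $\mathcal S\subseteq\mathcal A_j$. Let $\Lambda(t)$ be the covariance of the received sum of the codewords in $\mathcal S$. By the Bhattacharyya bound, the probability that the competitor is preferred is at most

$$\prod_t\det\Big(I+\tfrac12\Sigma(t)^{-1}\Lambda(t)\Big)^{-1}.$$

We have $\Lambda(t)\succeq c^{-1}\sum_mP^{\lambda_m}G_{jm}(t)G_{jm}(t)^\dagger$. In (9), keep a single term whose columns are the antennas with the largest positive values of $\lambda_m-\tau_j$, at most $N_j$ of them. The lower bound on the minors shows that each determinant is at least $c^{-1}P^{F_j(\mathcal S,\tau)}$, for every channel realization.

There are at most $2^{n(r(\mathcal S)\log P-c_0)}$ such competitors. By (7), the union bound tends to zero as $n\to\infty$ once $c_0$ is large enough. Hence $\mathcal D_{\rm RS}\subseteq\mathcal D$ for every network, and Theorem 1 follows. ∎

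## 6 A Transmitter Heard by Five Receivers: Proof of Theorem 2

All nodes have one antenna. Each transmitter has one message, intended for its own receiver. The links that are heard have strength $1$, and all others have strength $0$, as in topological interference management [22]. The six pairs $12,23,31,14,24,34$ serve as *labels*. There are three kinds of users.

* User $0$ demands $3/6$ GDoF. Its transmitter is heard by Receivers $0,1,2,3,4$.
* For each label $e$, a *guard* $g_e$ demands $5/6$ GDoF. Its transmitter is heard only by its own receiver.
* Every other user is an *anchor*. An anchor has a label $e$, demands $1/6$ GDoF, and is heard by its own receiver and by Receiver $g_e$.

Users $1,2,3,4$ are anchors with labels $e_1=12$, $e_2=23$, $e_3=31$, $e_4=14$. To *block Receiver $k$ on $e$* means to add a new anchor with label $e$ that is also heard by Receiver $k$.

Block Receiver $0$ on $14$, $24$ and $34$. Block each Receiver $k\in[4]$ on the three labels that do not contain $k$. Finally, for each of the 15 unordered pairs $\{e,e'\}$ of labels, add an anchor with label $e$ and block its receiver on $e'$. The network has 56 users, and every label has at least two anchors.

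### 6.1 The Demands Are Achievable

Use six time slots, one for each label. An anchor transmits only in the slot of its label, and the guard $g_e$ transmits in the five slots other than $e$. User $0$ encodes three independent Gaussian streams $u_1,u_2,u_3$ and sends them as follows.

| Slot | 12 | 23 | 31 | 14 | 24 | 34 |
|---|---|---|---|---|---|---|
| Signal of User 0 (up to a constant) | $u_1$ | $u_2$ | $u_3$ | $u_1-u_3$ | $u_2-u_1$ | $u_3-u_2$ |

Receiver $0$ sees $u_1,u_2,u_3$ without interference. For each $k\in[4]$, the signals in the three slots whose labels contain $k$ satisfy a linear relation with coefficients $\pm1$. Receiver $k$ observes User $0$ alone in two of these slots, and uses them to cancel User $0$ in slot $e_k$. The noise grows by at most a constant factor. All other receivers see no interference in the slots of their own users. So every demand is met.

### 6.2 The Demands Are Outside the Rate-Splitting Region

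Suppose that the demands lie in $\mathcal D_{\rm RS}$. By Lemma 1, we may take $\tau\in\{0,1\}^K$. Multiply $\mu$ and all loads by six, and ignore states $\tau$ of measure zero and sub-messages of load zero.

Say that Receiver $k$ *listens* in state $\tau$ if $\tau_k=0$, and let $\mathcal L_k$ be the set of such states. A sub-message $(i,A)$ is *on* if every listening receiver in $J_i$ belongs to $A$. Then (7) reads

$$r(\mathcal S)\le\mu\big(\mathcal L_k\cap\{\text{some member of }\mathcal S\text{ is on}\}\big),\qquad\mathcal S\subseteq\mathcal A_k.\tag{25}$$

**The guards confine the anchors.** Let $\mathcal C_e$ be the set of states in which $g_e$ does not listen, and let $\beta=\mu(\mathcal C_e)$. For an anchor with label $e$, the sub-messages not decoded by $g_e$ are on only in $\mathcal C_e$. By (25) at the anchor's own receiver, their load is at most $\beta$. So $g_e$ decodes a load of at least $1-\beta$ from each such anchor.

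By (25) at $g_e$, the total load that it decodes from anchors is at most $6-\beta-5=1-\beta$. Since there are at least two anchors, $\beta=1$ and this load is zero. Thus the sub-messages of an anchor with label $e$ are on only in $\mathcal C_e$, and its own receiver listens throughout $\mathcal C_e$.

**The sets $\mathcal C_e$ partition the states.** Suppose that Receiver $k$ is blocked on $e$. The blocking anchor's sub-messages that are not decoded by $k$ are on only in $\mathcal C_e\setminus\mathcal L_k$. So Receiver $k$ decodes a load of at least $\mu(\mathcal C_e\cap\mathcal L_k)$ from this anchor. If $k$ is itself an anchor with label $e'$, then (25) gives

$$1+\mu(\mathcal C_e\cap\mathcal L_k)\le\mu\big((\mathcal C_e\cup\mathcal C_{e'})\cap\mathcal L_k\big)=1+\mu(\mathcal C_e\cap\mathcal L_k)-\mu(\mathcal C_e\cap\mathcal C_{e'}).$$

Hence the six sets are disjoint. Each has measure one, so every state has exactly one label.

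**Flows for User 0.** Write $A\subseteq[4]$ for the sub-message $(0,\{0\}\cup A)$. The *free* labels of Receiver $0$ are $12,23,31$. The free labels of Receiver $k\in[4]$ are the two labels other than $e_k$ that contain $k$.

In (25), let $\mathcal S$ consist of any set of sub-messages of User $0$ decoded by Receiver $k$, together with all anchor sub-messages that it decodes. The anchors account for the full measure of the listening states whose labels are not free. So for sub-messages of User $0$, (25) holds with $\mathcal L_k$ restricted to free labels.

By the max-flow min-cut theorem, each Receiver $k\in\{0,\dots,4\}$ has a flow with the following properties. It spreads the load $r_A$ of each sub-message that $k$ decodes over states with free labels in which $k$ listens and $A$ is on. It puts at most $\mu(\tau)$ on each state $\tau$.

**Counting.** Call a state with label $kl$ *deficient* if Receiver $k$ or Receiver $l$ does not listen in it. Let $D$ be the total measure of the deficient states. For $k\in[4]$, let $D_k$ be the measure of the states with a label free for $k$ in which $k$ does not listen. Then $\sum_{A\ni k}r_A\le2-D_k$. Since Receiver $k$ listens throughout $\mathcal C_{e_k}$, we have $D\le\sum_kD_k$. Therefore

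$$\sum_A|A|\,r_A+D\le8.\tag{26}$$

A deficient state is used by at most one of the five flows. If its label is $e_j$ with $j\le3$, then $j$ listens, so the other receiver in the label does not. As $e_j$ is not free for $j$, only Receiver $0$ can use the state. For any other label, Receiver $0$ cannot use the state, and at most one receiver in the label listens. So the total flow on deficient states is at most $D$.

If $A$ is on in a state that is not deficient, then $A$ contains the label of that state. We deduce that $A$ puts at least $(3-|A|)r_A$ flow on deficient states.

* If $A=\emptyset$, then $r_A=0$, because one of Receivers $1,2,3$ listens in every state available to Receiver $0$.
* If $A=\{j\}$, the flows of Receivers $0$ and $j$ both use only deficient states for $A$.
* If $A=e_j$ with $j\le3$, the flow of Receiver $j$ uses only deficient states for $A$.
* If $A$ is any other pair, the flow of Receiver $0$ uses only deficient states for $A$.
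* If $|A|\ge3$, there is nothing to prove.

Thus $\sum_A(3-|A|)r_A\le D$. Adding (26) gives $3\sum_Ar_A\le8$. But User $0$ demands $\sum_Ar_A=3$, a contradiction. ∎

## 7 Conclusion

Letting the code choose the power level partitions in an Aligned Images sum-set inequality reduces the converse under finite precision CSIT to a question about polymatroids. When each transmitter reaches at most four receivers, the answer is that independent sub-messages suffice. This determines the GDoF regions of the three and four user broadcast channels, the four user interference channel, and X networks with four receivers, for all strengths and antenna configurations. With five receivers per transmitter, linear coding across sub-messages can do strictly better.

Several questions remain. The network in Theorem 2 has many receivers in total, so we have not decided whether rate-splitting is optimal for the five user broadcast or interference channel. Our model also assigns each message to a single transmitter. Extending the argument to partially shared messages, as in [1], would connect the interference and broadcast regions found here.
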